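\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\barl}{{\bar \ell}}
\newcommand{\barq}{{\bar q}}
\newcommand{\barz}{{\bar z}}

\begin{document}

\title{Total Chern forms, double forms and the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Futaki's theorem that the scalar curvature, perturbed by the higher Chern forms, is a moment map on the space of complex structures compatible with a symplectic form. The perturbed scalar curvature is read off from a power of a single double form, which depends on the complex structure only through the Riemann tensor. The theorem then follows from the power rule and Stokes' theorem. The same calculus shows that the perturbed symplectic form is closed.
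\end{abstract}
\maketitle

\section{Introduction}

One reason to expect that K\"ahler metrics of constant scalar curvature are governed by geometric invariant theory is a result of Fujiki \cite{fujiki} and Donaldson \cite{donaldson}: the scalar curvature is a moment map for the Hamiltonian group acting on the compatible complex structures. Futaki \cite{futaki06} found that this remains true when higher Chern forms are added to the scalar curvature, provided that the symplectic form is modified accordingly. Our aim is to give a simpler proof of his theorem.

Throughout, $(M,\omega)$ is a compact symplectic manifold of dimension $2m$, and $\calJ$ is its space of compatible integrable complex structures. For $J\in\calJ$, let $\Theta$ be the curvature and $c_k(J)$ the Chern forms of the K\"ahler metric $g=\omega(\cdot,J\cdot)$. Futaki's \emph{perturbed scalar curvature} $S(J,t)$ is defined by
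\[
\frac{S(J,t)}{2m\pi}\,\omega^m=\sum_{k=1}^m t^{k-1}c_k(J)\wedge\omega^{m-k},
\]
or equivalently, with the determinant taken on the holomorphic tangent bundle $T'_JM$, by
\begin{equation}\label{S}
\det\Big(\omega I+\frac{\ii}{2\pi}\,t\Theta\Big)=\Big(1+t\,\frac{S(J,t)}{2m\pi}\Big)\omega^m .
\end{equation}
The theorem (Theorem \ref{main} below) says that $S(J,t)/2m\pi$ is an equivariant moment map for an explicit $2$-form $\Omega_t$ on $\calJ$.

There are two proofs in \cite{futaki06}. The first follows \cite{donaldson}: it identifies the $(p,q)$-forms of nearby complex structures and tracks the $\bar\partial$-operator and the connection through this identification. The second follows Tian \cite{tian}: it differentiates the curvature in Darboux coordinates and converts the result to holomorphic coordinates. Both finish with an integration by parts in a matrix index of the polarized determinant. More recently, Dervan and Hallam \cite{DH} attached moment maps to all products of Chern characters by equivariant Chern--Weil theory on the universal family, and Eum \cite{eum} obtained those for the Todd classes from Quillen metrics. Dervan and Hallam expect their theory to include Futaki's equation \cite[Section 2.1]{DH}. To deduce Theorem \ref{main} from it, one must also show that the additional divergence term in their operator vanishes, and compare their $2$-form, a fibre integral, with $\Omega_t$.

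What makes \eqref{S} awkward to differentiate is that the bundle $T'_JM$ moves with $J$. We avoid this by writing the determinant as a Pfaffian, that is, as the $m$-th power of
\[
\Psi=\omega\otimes\omega+\frac{t}{2\pi}R
\]
in the algebra $\Lambda T^*M\otimes\Lambda T^*M$ of double forms, where $R$ is the Riemann tensor. This algebra does not depend on $J$. So no bundles have to be identified, and the variation of the connection never has to be solved for. The integration by parts in a matrix index is replaced by the fact that a double form of top degree equals its transpose. The proof becomes the single computation \eqref{chain}, and it uses nothing from \cite{futaki06} except the definitions.

The ingredients are classical. For double forms see Kulkarni \cite{kulkarni}, and see Gray \cite{gray} for their relation to Chern forms. Labbi \cite{labbi} computed the variation of the Gauss--Bonnet curvatures of a Riemannian manifold by the power rule and Stokes' theorem for double forms, and we borrow his method. Transposition expresses the symmetry between form indices and matrix indices which Futaki uses and attributes to Bando \cite{bando}. Our contribution is to observe that $S(J,t)$ and $\Omega_t$ are both given by powers of $\Psi$, and to derive the theorem from this.

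Section 2 contains the statement and the complete proof of the theorem. Section 3 is a supplement, not used in Section 2. There we check that $\Omega_t$ is closed, which is taken for granted in \cite{futaki06}, and we say how small $t$ must be for $\Omega_t$ to be positive.

\section{The moment map on the space of complex structures}

Let $J_s$ be a smooth path in $\calJ$ with $J_0=J$, and let a dot denote $d/ds$ at $s=0$. In $J$-holomorphic coordinates write $\omega=\ii\,g_{i\barq}\,dz^i\wedge d\barz^q$. Since $\dot J$ anticommutes with $J$, we have $\dot J=2\ii\,(\mu-\bar\mu)$ for a unique $\mu=\mu^i{}_{\barl}\,d\barz^\ell\otimes\partial_i$. As in \cite{futaki06}, we represent the tangent vector $\dot J$ by $\mu$. Lowering an index, we also regard $\mu$ as the tensor $g_{i\barq}\,\mu^i{}_{\barl}\,d\barz^\ell\otimes d\barz^q$. The variation of the metric is then
\begin{equation}\label{h}
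h:=\dot g=\omega(\cdot,\dot J\,\cdot)=2(\mu+\bar\mu),
\end{equation}
and in particular $\mu$ is symmetric.

The Lie algebra of the group $\calG$ of Hamiltonian diffeomorphisms is the space $C_0^\infty(M)$ of real functions of mean zero, where $u$ corresponds to $X=J\operatorname{grad}u$. If $\nabla$ is the Levi-Civita connection, then $L_XJ=[J,\nabla X]$, which sends $\partial_{\barl}$ to $2\ii\,\nabla_{\barl}X^i\,\partial_i$. As $X^i=\ii\,g^{i\barq}u_{\barq}$, the infinitesimal action of $u$ on $\calJ$ is represented by
\[
P(u)=\ii\,\nabla''\nabla''u,
\]
where $\nabla''\nabla''u$ is the $d\barz\otimes d\barz$ part of the Hessian $\nabla^2u$.

Let $c_m(B_1,\dots,B_m)$ be the symmetric multilinear form with $c_m(B,\dots,B)=\det B$. Futaki's pairing of two tangent vectors $\nu,\mu$ is
\begin{equation}\label{pair}
(\nu,\mu)_t=m\int_M c_m\Big(N,\ \omega I+\frac{\ii}{2\pi}\,t\Theta,\ \dots,\ \omega I+\frac{\ii}{2\pi}\,t\Theta\Big),
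\end{equation}
where $N^i{}_j=\frac{\ii}{2\pi}\,\bar\nu_{jk}\,\mu^i{}_{\barl}\,dz^k\wedge d\barz^\ell$. The perturbed symplectic form is
\[
\Omega_t(\nu,\mu)=2\Re\,(\nu,\ii\,\mu)_t .
\]

\begin{theorem}[Futaki]\label{main}
For every real $t$, the map $J\mapsto S(J,t)/2m\pi$ is an equivariant moment map for the action of $\calG$ on $(\calJ,\Omega_t)$. That is, $S(\phi^*J,t)=\phi^*S(J,t)$ for all $\phi\in\calG$, and
\begin{equation}\label{moment}
\frac{d}{ds}\Big|_{s=0}\int_M u\,\frac{S(J_s,t)}{2m\pi}\,\omega^m=\Omega_t(P(u),\mu)
\end{equation}
for all $u\in C_0^\infty(M)$.
\end{theorem}

This is \cite[Theorem 2.2]{futaki06}, in the explicit form of \cite[Theorem 2.3]{futaki08}. In those papers the factor $2$ is placed in $P$ instead of $\Omega_t$.

A \emph{double form} of bidegree $(p,q)$ is a real or complex section of $\Lambda^pT^*M\otimes\Lambda^qT^*M$. The product, the transpose, and the integral in top bidegree are defined by
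\begin{gather*}
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta'),\qquad
(\alpha\otimes\beta)^\top=\beta\otimes\alpha,\\
\int_M f\,\omega^m\otimes\omega^m=\int_M f\,\omega^m .
\end{gather*}
None of these involves $J$. Transposition preserves products and integrals.

Let $D$ be the exterior covariant derivative of a double form, viewed as a $p$-form with values in $\Lambda^qT^*M$. Thus $D(\Phi\,\Xi)=D\Phi\;\Xi+(-1)^p\,\Phi\,D\Xi$ if $\Phi$ has bidegree $(p,q)$. For a function $u$ we have $Du=du\otimes1$ and $D\big((Du)^\top\big)=\nabla^2u$. Since $\omega$ is parallel, $D(\alpha\otimes\omega^m)=d\alpha\otimes\omega^m$, so Stokes' theorem gives $\int_MD\Xi=0$ for $\Xi$ of bidegree $(2m-1,2m)$.

The Riemann tensor $R(X,Y;Z,W)=g(Z,\Theta(X,Y)W)$ is a double form of bidegree $(2,2)$, and so is $\Psi=\omega\otimes\omega+\frac{t}{2\pi}R$. The pair symmetry of $R$ and the second Bianchi identity give
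\begin{equation}\label{bianchi}
\Psi^\top=\Psi,\qquad D\Psi=0 .
\end{equation}
Because $g$ is K\"ahler, $\Psi$ has complex type $(1,1)$ in each of its two factors. A $2m$-form has type $(m,m)$, so we have the following \emph{type rule}: in a product $\Psi^{m-k}\,\Xi$ of top bidegree, only the part of $\Xi$ of type $(k,k)$ in both factors contributes.

\begin{lemma}\label{power}
We have
\[
\Psi^m=\Big(1+t\,\frac{S(J,t)}{2m\pi}\Big)\,\omega^m\otimes\omega^m,
\qquad
(\nu,\mu)_t=-\frac{m}{2\pi}\int_M\Psi^{m-1}\,\bar\nu\,\mu .
\]
\end{lemma}

\begin{proof}
For a matrix $B$ of $2$-forms put $\widehat B=B^i{}_j\otimes\ii\,g_{i\barq}\,dz^j\wedge d\barz^q$. Since $2$-forms commute, the usual formula for the top power of a $(1,1)$-form gives $\widehat B^{\,m}=\det B\otimes\omega^m$. By polarization,
\[
\widehat B_1\cdots\widehat B_m=c_m(B_1,\dots,B_m)\otimes\omega^m .
\]
Now $R(\cdot,\cdot\,;\partial_j,\partial_{\barq})=-g_{i\barq}\Theta^i{}_j$, so $\widehat B=\Psi$ for $B=\omega I+\frac{\ii}{2\pi}t\Theta$. Also $\widehat N=-\frac1{2\pi}\bar\nu\mu$. The two formulas are therefore \eqref{S} and \eqref{pair}.
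\end{proof}

The second lemma is the standard variation formula for the Riemann tensor; compare \cite[Section 4]{labbi}.

\begin{lemma}\label{var}
We have $\dot R=-\frac12D\big((Dh)^\top\big)+\rho$, where $\rho$ has no part of type $(1,1)$ in its second factor.
\end{lemma}

\begin{proof}
Let $A=\dot\nabla$. The connections are torsion free and metric, so $A_XY=A_YX$ and $(\nabla_Zh)(W,X)=g(A_ZW,X)+g(W,A_XZ)$. Subtracting the same equation with $Z$ and $W$ exchanged gives
\begin{equation}\label{Dh}
(Dh)^\top(X;Z,W)=g(W,A_XZ)-g(Z,A_XW).
\end{equation}
Since $\dot\Theta=d^\nabla A$, we have
\[
\dot R(\cdot,\cdot\,;Z,W)=g\big(Z,(d^\nabla A)W\big)+h(Z,\Theta W).
\]
The left side is skew in $Z,W$, so each term on the right may be replaced by its skew part. By \eqref{Dh} the first becomes $-\frac12D\big((Dh)^\top\big)$. The second vanishes when $Z$ and $W$ have opposite types, by \eqref{h} and because $\Theta$ preserves types.
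\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equivariance holds because $\phi$ is an isomorphism of K\"ahler manifolds from $(M,\omega,\phi^*J)$ to $(M,\omega,J)$.

Differentiate the first formula of Lemma \ref{power} in $s$. The result is an identity of polynomials in $t$, so we may cancel a factor $t$. It follows that the left side of \eqref{moment} equals
\begin{equation}\label{chain}
\begin{aligned}
\frac{m}{2\pi}\int_M u\,\Psi^{m-1}\dot R
&=-\frac{m}{4\pi}\int_M \Psi^{m-1}\,u\,D\big((Dh)^\top\big)
 &&\text{(Lemma \ref{var}, type rule)}\\
&=\frac{m}{4\pi}\int_M \Psi^{m-1}\,Du\,(Dh)^\top
 &&\text{(Stokes)}\\
&=\frac{m}{4\pi}\int_M \Psi^{m-1}\,(Du)^\top Dh
 &&\text{(transpose)}\\
&=-\frac{m}{4\pi}\int_M \Psi^{m-1}\,(\nabla^2u)\,h
 &&\text{(Stokes)},
\end{aligned}
\end{equation}
where the last three steps use \eqref{bianchi}. Put $\nu=\nabla''\nabla''u$. By \eqref{h}, the part of $(\nabla^2u)\,h$ of type $(1,1)$ in both factors is $2(\bar\nu\mu+\nu\bar\mu)$. By the type rule and Lemma \ref{power}, the last line of \eqref{chain} is therefore
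\[
2\Re\,(\nu,\mu)_t=2\Re\,(\ii\,\nu,\ii\,\mu)_t=\Omega_t(P(u),\mu).\qedhere
\]
\end{proof}

\begin{remark}
The first formula of Lemma \ref{power} extends the definition of $S(J,t)$ to all compatible almost complex structures. With this definition, the proof uses integrability only at $s=0$. So \eqref{moment} holds at each $J\in\calJ$ for every symmetric $\mu$, whether or not $\mu$ is tangent to a path in $\calJ$, and possible singularities of $\calJ$ play no role.
\end{remark}

\section{Closedness and positivity of the perturbed symplectic form}

The pairing \eqref{pair} is $\calG$-invariant by construction. By Lemma \ref{power} it is Hermitian, since $\Psi$ is real and double forms of bidegree $(1,1)$ commute. Hence $\Omega_t$ is a $\calG$-invariant $2$-form. We call a form on $\calJ$ closed if its pull-back to every smooth finite-dimensional family in $\calJ$ is closed.

\begin{proposition}
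The form $\Omega_t$ is closed for every $t$. There is a constant $\epsilon>0$, depending only on $m$, such that $(\cdot,\cdot)_t$ is positive definite on the $\calG$-invariant open subset of $\calJ$ where $|t|\max_M|R|<\epsilon$.
\end{proposition}

\begin{proof}
In a unitary frame, the integrand of $(\mu,\mu)_t$ divided by $\omega^m$ is a Hermitian form in $\mu$ whose coefficients are universal polynomials in the components of $tR$. At $tR=0$ it equals $\frac1{2m\pi}\sum|\mu^i{}_{\barl}|^2$. This proves the second assertion.

For the first, take a family in $\calJ$ with coordinate derivatives $\partial_a,\partial_b,\partial_c$ and corresponding tangent vectors $\mu_a,\mu_b,\mu_c$. By Lemma \ref{power} it suffices to show that the alternation in $a,b,c$ of
\[
\partial_c\int_M\Psi^{m-1}\,\bar\mu_a\,\mu_b
\]
is zero.

Consider first the term containing $\partial_c\mu_b$. From \eqref{h} we get $4\mu_b=\partial_bg+\ii\,\omega(\cdot,(\partial_bJ)J\,\cdot)$, and so
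\[
4(\partial_c\mu_b-\partial_b\mu_c)=\ii\,\omega(\cdot,[\partial_bJ,\partial_cJ]\,\cdot).
\]
The commutator commutes with $J$, so this tensor has only $dz\otimes d\barz$ and $d\barz\otimes dz$ components. The product of either component with $\bar\mu_a$ has type $(2,0)$ in one factor, and contributes nothing by the type rule. By conjugation, the term containing $\partial_c\bar\mu_a$ also has zero alternation.

If $m\ge2$ there remains the term containing $\partial_c\Psi$. By Lemma \ref{var}, \eqref{h} and the type rule, it equals $-\frac{(m-1)t}{2\pi}\big(E_{abc}+\overline{E_{bac}}\big)$, where
\begin{align*}
E_{abc}&=\int_M\Psi^{m-2}\,\bar\mu_a\,\mu_b\,D\big((D\mu_c)^\top\big)\\
&=\int_M\Psi^{m-2}\,\bar\mu_a\,D\mu_b\,(D\mu_c)^\top
 -\int_M\Psi^{m-2}\,(D\bar\mu_a)\,\mu_b\,(D\mu_c)^\top
\end{align*}
by Stokes' theorem. The linearized integrability condition $\bar\partial\mu_a=0$ says that $D\mu_a$, and hence $D\bar\mu_a$, has type $(1,1)$ in its first factor. So $(D\bar\mu_a)\,\mu_b\,(D\mu_c)^\top$ has type $(1,3)$ in its first factor, and the last integral vanishes. In the other integral, transposition exchanges $b$ and $c$, because $\Psi$ and $\bar\mu_a$ are symmetric and double forms of bidegrees $(2,1)$ and $(1,2)$ commute. Thus $E_{abc}=E_{acb}$, and the alternation of $E$ is zero.
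\end{proof}

\begin{remark}
In general no $t\neq0$ makes the pairing positive on all of $\calJ$, so the smallness of $t$ in \cite{futaki06} must be understood as depending on $J$. Let $M$ be a product of two $2$-tori, the first flat and the second with Gauss curvature $K$. In an adapted unitary frame, Lemma \ref{power} gives
\[
(\mu,\mu)_t=\frac1{4\pi}\int_M\Big(\sum|\mu^i{}_{\barl}|^2+\frac{tK}{2\pi}\,|\mu^1{}_{\bar1}|^2\Big)\,\omega^2 .
\]
On the second torus, the metrics $f(x)^{-1}dx^2+f(x)\,dy^2$ all have the same area form and have $K=-f''/2$. So we can arrange that $tK<-2\pi$ on some nonempty open set. Let $\psi\ne0$ be a smooth function on the second torus supported in that set, let $\theta$ be a linear angular coordinate on the first torus, and put $u=\psi\cos n\theta$. The component $\mu^1{}_{\bar1}$ of $\mu=P(u)$ has order $n^2$ and the others are $O(n)$. Hence $(\mu,\mu)_t<0$ for large $n$.
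\end{remark}

\end{document}
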